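\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[all]{xy}
\usepackage{dsfont}
\usepackage[hidelinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Zlax}{\mathcal{Z}_{\mathrm{lax}}}
\newcommand{\one}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\oplax}{\mathrm{oplax}}
\newcommand{\lproj}{\mathrm{lproj}}
\newcommand{\rproj}{\mathrm{rproj}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
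\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Comma categories and induced functors on centers]
{Comma categories and induced functors\\ on Drinfeld centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flake, Laugwitz, and Posur proved that the right adjoint $R$ of a monoidal
adjunction lifts to a braided lax monoidal functor between Drinfeld centers if
the projection formula holds. We give a short, self-contained proof. In the
comma category of $R$, the projection formula says that morphisms into certain
objects are determined by one of their two components. Each axiom for the lifted
functor is then inherited from an axiom of the center one starts with. The
argument needs no bimodule categories, no bicategories, and no coherence
identities for the projection formula morphisms.
\end{abstract}

\maketitle

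\section{Introduction}

\subsection{Motivation}

The Drinfeld center $\cZ(\cC)$ of a monoidal category $\cC$ \cite{JS,Maj}
consists of objects together with a coherent way of moving them past every other
object. A strong monoidal functor $G\colon\cC\to\cD$ only tells us how to move
past objects in its image, so it need not induce a functor
$\cZ(\cC)\to\cZ(\cD)$. A right adjoint $R$ of $G$ behaves better. It comes with
the \emph{projection formula morphisms}
\[
\lproj_{A,X}\colon A\otimes RX\to R(GA\otimes X),\qquad
\rproj_{X,A}\colon RX\otimes A\to R(X\otimes GA),
\]
and the \emph{projection formula holds} if all of them are invertible. The
following is the main theorem of Flake, Laugwitz, and Posur
\cite[Theorem~B, Theorem~4.10]{FLP1}.

\begin{introtheorem}[See Theorem~\ref{thm:main}]\label{thm:A}
If the projection formula holds for a monoidal adjunction $G\dashv R$, then
\[
\cZ(R)\colon\cZ(\cD)\to\cZ(\cC),\qquad (X,c)\mapsto(RX,c^R),\qquad
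c^R_A=\lproj_{A,X}^{-1}\circ R(c_{GA})\circ\rproj_{X,A},
\]
is a braided lax monoidal functor with the same structure morphisms as $R$.
\end{introtheorem}

The proof in \cite{FLP1} has five stages. It establishes a series of coherence
identities for $\lproj$ and $\rproj$ (Section~3.1 there), uses them to promote
$G\dashv R$ to an adjunction of $\cC$-bimodule categories (Lemma~3.24), shows
that the center of a bimodule category is $2$-functorial (Lemma~4.3), makes the
resulting adjunction of centers monoidal (Proposition~4.8), and finally checks
the braiding. Bimodule adjunctions had been used in this way by Shimizu
\cite[Section~3]{Shi}, for the action of a finite tensor category on a module
category. The commutative monoid $R\one\in\cZ(\cC)$ appears earlier, in dual
form, in work of Brugui\`eres, Lack, and Virelizier \cite[Section~6]{BLV}. For
ambiadjunctions, the sequel \cite{FLP2} describes $\cZ(R)$ by means of bimodule
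endofunctors. That description also rests on the bimodule adjunction, and it
takes the compatibility with the braiding from \cite{FLP1}. The purpose of this
note is to replace all five stages by a single argument.

\subsection{Summary of results}

\subsubsection{A proof by unique lifting}

We work in the comma category $\cE$ whose objects are the morphisms
$u\colon U\to RX$. It is monoidal because $R$ is lax monoidal, and a morphism in
$\cE$ has one component in $\cC$ and one in $\cD$. The proof rests on two
observations.
\begin{itemize}
\item The morphisms $\lproj_{A,X}$ and $\rproj_{X,A}$ are, by their definition,
the two tensor products in $\cE$ of the objects $\eta_A\colon A\to RGA$ and
$\id\colon RX\to RX$, where $\eta$ is the unit.
\item If $u$ is invertible, then a morphism into the object $u$ is determined by
its $\cD$-component.
\end{itemize}
Every identity that Theorem~\ref{thm:A} asserts in $\cC$ is the $\cC$-component
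of an identity in $\cE$ whose target is such an invertible $u$. Its
$\cD$-component holds by the definition of $\cZ(\cD)$. Thus no diagram has to be
subdivided or chased.

The monoidal comma category is well known, see \cite{Lack},
\cite[Example~13]{Bou}, and \cite[Tags 00MP, 00MU]{Ker}. It is used in
\cite[Tag 00MW]{Ker} to relate lax and oplax structures on adjoint functors, and
under the name \emph{glueing} it is a standard tool in categorical logic
\cite{HS}. Verifying axioms in a center through a uniqueness property is also
familiar, for instance from Davydov's full center \cite{Dav}. Our contribution
is to apply the comma category to Theorem~\ref{thm:A}, which to our knowledge
has not been done before. The route of \cite{FLP1} yields, along the way, an
adjunction between centers of bimodule categories. We neither use nor reprove
that adjunction.

\subsubsection{Consequences}

The right projection formula enters the proof only to make $c^R$ invertible.
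This gives a one-sided statement for the lax centers $\Zlax$ of \cite{DPS}.

\begin{introcorollary}[See Corollary~\ref{cor:lax}]
If all $\lproj_{A,X}$ are invertible, then $R$ lifts to a braided lax monoidal
functor $\Zlax(\cD)\to\Zlax(\cC)$.
\end{introcorollary}

For comodule categories of acyclic quivers, functors on lax centers are
described in \cite{ZZ} when both projection formulas hold. We also recover the
rigid case \cite[Theorem~A]{FLP1} and the version for left adjoints
\cite[Theorem~4.15]{FLP1}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} recalls definitions and Section~\ref{sec:comma}
introduces the comma category. Theorem~\ref{thm:A} is proved in
Section~\ref{sec:main}, without appeal to any result of \cite{FLP1}. The
consequences occupy Sections~\ref{sec:variants} and~\ref{sec:dual}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\cC$ and $\cD$ are monoidal categories. We omit associators and
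unitors, as Mac Lane's coherence theorem permits. Structure morphisms of
functors are always written out.

\subsection{Monoidal adjunctions}

A \emph{lax monoidal functor} $R$ is a functor with a natural transformation
$\lax^R_{X,Y}\colon RX\otimes RY\to R(X\otimes Y)$ and a morphism
$\lax^R_0\colon\one\to R\one$ such that
\begin{equation}\label{eq:lax}
\begin{gathered}
\lax^R_{X\otimes Y,Z}\,(\lax^R_{X,Y}\otimes\id)
 =\lax^R_{X,Y\otimes Z}\,(\id\otimes\lax^R_{Y,Z}),\\
\lax^R_{\one,X}\,(\lax^R_0\otimes\id)=\id_{RX}
 =\lax^R_{X,\one}\,(\id\otimes\lax^R_0).
\end{gathered}
\end{equation}
It is \emph{strong} if these structure morphisms are invertible.

A \emph{monoidal adjunction} $G\dashv R$ is an adjunction between lax monoidal
functors $G\colon\cC\to\cD$ and $R\colon\cD\to\cC$ whose unit $\eta$ and counit
$\varepsilon$ are monoidal transformations. For $\eta$ this means
\begin{equation}\label{eq:eta}
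\eta_{A\otimes B}=R(\lax^G_{A,B})\,\lax^R_{GA,GB}\,(\eta_A\otimes\eta_B),
\qquad \eta_\one=R(\lax^G_0)\,\lax^R_0 .
\end{equation}
We fix such an adjunction. For $A\in\cC$ and $X\in\cD$, its projection formula
morphisms are
\begin{equation}\label{eq:proj}
\lproj_{A,X}:=\lax^R_{GA,X}\,(\eta_A\otimes\id_{RX}),\qquad
\rproj_{X,A}:=\lax^R_{X,GA}\,(\id_{RX}\otimes\eta_A).
\end{equation}

\subsection{Drinfeld centers}

A \emph{half-braiding} on $X\in\cD$ is a natural isomorphism
$c_Z\colon X\otimes Z\to Z\otimes X$ with
\begin{equation}\label{eq:half}
c_{Z\otimes W}=(\id_Z\otimes c_W)(c_Z\otimes\id_W),\qquad c_\one=\id_X .
\end{equation}
The pairs $(X,c)$ are the objects of $\cZ(\cD)$. A morphism $(X,c)\to(Y,d)$ is a
morphism $g\colon X\to Y$ such that, for all $Z\in\cD$,
\begin{equation}\label{eq:mor}
d_Z\,(g\otimes\id_Z)=(\id_Z\otimes g)\,c_Z .
\end{equation}
The tensor product is $(X\otimes Y,c\otimes d)$ and the unit is $(\one,e)$,
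where
\begin{equation}\label{eq:tensor}
(c\otimes d)_Z=(c_Z\otimes\id_Y)(\id_X\otimes d_Z),\qquad e_Z=\id_Z .
\end{equation}
The braiding of $(X,c)$ with $(Y,d)$ is $c_Y$. A lax monoidal functor between
braided categories is \emph{braided} if its structure morphisms intertwine the
braidings, as in \eqref{eq:braided} below.

\section{The comma category of the right adjoint}\label{sec:comma}

\subsection{Tensor products and local objects}

\begin{definition}
The objects of the \emph{comma category} $\cE$ are the triples $(U,X,u)$ with
$U\in\cC$, $X\in\cD$, and $u\colon U\to RX$. A morphism $(U,X,u)\to(V,Y,v)$ is a
pair $(f\colon U\to V,\ g\colon X\to Y)$ with
\[
v\,f=R(g)\,u .
\]
We call $f$ its \emph{$\cC$-component} and $g$ its \emph{$\cD$-component}. An
object $(V,Y,v)$ is \emph{local} if $v$ is invertible.
\end{definition}

\begin{lemma}\label{lem:monoidal}
The category $\cE$ is monoidal, with unit $(\one,\one,\lax^R_0)$, with
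\[
(U,X,u)\otimes(U',X',u')
:=\big(U\otimes U',\ X\otimes X',\ \lax^R_{X,X'}\,(u\otimes u')\big),
\]
and with morphisms tensored componentwise.
\end{lemma}

\begin{proof}
The tensor product of two morphisms is a morphism, since naturality of $\lax^R$
gives
\[
\lax^R_{Y,Y'}\,(vf\otimes v'f')
=\lax^R_{Y,Y'}\,(Rg\otimes Rg')(u\otimes u')
=R(g\otimes g')\,\lax^R_{X,X'}\,(u\otimes u').
\]
By \eqref{eq:lax}, the associators and unitors of $\cC$ and $\cD$ pair up to
isomorphisms in $\cE$. All axioms hold componentwise.
\end{proof}

\begin{lemma}[Unique lifting]\label{lem:lift}
If $(V,Y,v)$ is local, then every $g\colon X\to Y$ is the $\cD$-component of
exactly one morphism $(U,X,u)\to(V,Y,v)$.
\end{lemma}

\begin{proof}
The condition on the $\cC$-component reads $f=v^{-1}R(g)\,u$.
\end{proof}

\subsection{The adjunction inside the comma category}

Define functors $I\colon\cC\to\cE$ and $J\colon\cD\to\cE$ by
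\[
IA=(A,GA,\eta_A),\quad Ih=(h,Gh),\qquad\quad
JX=(RX,X,\id),\quad Jg=(Rg,g).
\]
Here $Ih$ is a morphism because $\eta$ is natural. The following pairs are also
morphisms in $\cE$:
\begin{align*}
\varphi_{A,B}&=(\id,\lax^G_{A,B})\colon IA\otimes IB\to I(A\otimes B), &
\varphi_0&=(\id,\lax^G_0)\colon\one\to I\one,\\
\lambda_{X,Y}&=(\lax^R_{X,Y},\id)\colon JX\otimes JY\to J(X\otimes Y), &
\lambda_0&=(\lax^R_0,\id)\colon\one\to J\one,\\
\theta_X&=(\id,\varepsilon_X)\colon IRX\to JX.
\end{align*}
Indeed, the required condition is \eqref{eq:eta} in the first row, a tautology
in the second row, and the triangle identity
$\id_{RX}=R(\varepsilon_X)\,\eta_{RX}$ in the third. Finally, the definition
\eqref{eq:proj} says that
\begin{equation}\label{eq:key}
\begin{aligned}
IA\otimes JX&=(A\otimes RX,\ GA\otimes X,\ \lproj_{A,X}),\\
JX\otimes IA&=(RX\otimes A,\ X\otimes GA,\ \rproj_{X,A}).
\end{aligned}
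\end{equation}

\section{Induced functors on centers}

\subsection{The induction theorem}\label{sec:main}

\begin{theorem}[Flake--Laugwitz--Posur]\label{thm:main}
Let $G\dashv R$ be a monoidal adjunction for which the projection formula holds.
For $(X,c)\in\cZ(\cD)$ and $A\in\cC$, put
\[
c^R_A:=\lproj_{A,X}^{-1}\circ R(c_{GA})\circ\rproj_{X,A}
\colon RX\otimes A\longrightarrow A\otimes RX .
\]
Then $(X,c)\mapsto(RX,c^R)$, $g\mapsto Rg$ is a functor
$\cZ(R)\colon\cZ(\cD)\to\cZ(\cC)$. It is a braided lax monoidal functor with
structure morphisms $\lax^R_{X,Y}$ and $\lax^R_0$.
\end{theorem}

\begin{proof}
Each $c^R_A$ is invertible, being a composite of three isomorphisms. By
\eqref{eq:key}, the object $IA\otimes JX$ is local, and
\[
\gamma^c_A:=(c^R_A,\,c_{GA})\colon JX\otimes IA\longrightarrow IA\otimes JX
\]
is a morphism in $\cE$.

Let $(X,c),(Y,d)\in\cZ(\cD)$ and $A,B\in\cC$. Each of the equations (1)--(7)
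below compares two parallel morphisms in $\cE$ whose target has the form
$I(-)\otimes J(-)$ or $J(-)$, and is therefore local. By Lemma~\ref{lem:lift},
such an equation holds as soon as its $\cD$-component does. In each case we say
why the $\cD$-component holds and then read off the $\cC$-component.

\medskip
\noindent\emph{Half-braidings.} For $h\colon A\to B$, consider
\begin{align}
\gamma^c_B\,(\id\otimes Ih)&=(Ih\otimes\id)\,\gamma^c_A,\tag{1}\\
\gamma^c_{A\otimes B}\,(\id\otimes\varphi_{A,B})
&=(\varphi_{A,B}\otimes\id)(\id\otimes\gamma^c_B)(\gamma^c_A\otimes\id),\tag{2}\\
\gamma^c_\one\,(\id\otimes\varphi_0)&=\varphi_0\otimes\id,\tag{3}
\end{align}
with targets $IB\otimes JX$, $I(A\otimes B)\otimes JX$, and $I\one\otimes JX$.
In view of \eqref{eq:half}, the $\cD$-components state the naturality of $c$
with respect to $Gh$, $\lax^G_{A,B}$, and $\lax^G_0$. The $\cC$-components state
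that $c^R$ is natural, that
$c^R_{A\otimes B}=(\id\otimes c^R_B)(c^R_A\otimes\id)$, and that
$c^R_\one=\id$. Hence $(RX,c^R)\in\cZ(\cC)$.

\medskip
\noindent\emph{Morphisms.} For $g\colon(X,c)\to(Y,d)$ in $\cZ(\cD)$, consider
\begin{align}
\gamma^d_A\,(Jg\otimes\id)&=(\id\otimes Jg)\,\gamma^c_A,\tag{4}\\
\gamma^{c\otimes d}_A\,(\lambda_{X,Y}\otimes\id)
&=(\id\otimes\lambda_{X,Y})(\gamma^c_A\otimes\id)(\id\otimes\gamma^d_A),\tag{5}\\
\gamma^e_A\,(\lambda_0\otimes\id)&=\id\otimes\lambda_0,\tag{6}
\end{align}
with targets $IA\otimes JY$, $IA\otimes J(X\otimes Y)$, and $IA\otimes J\one$.
The $\cD$-components are \eqref{eq:mor} and the two definitions in
\eqref{eq:tensor}, all taken at $Z=GA$. The $\cC$-components state that
\begin{gather*}
Rg\colon(RX,c^R)\to(RY,d^R),\qquad \lax^R_0\colon(\one,e)\to(R\one,e^R),\\
\lax^R_{X,Y}\colon(RX\otimes RY,\,c^R\otimes d^R)\to
\big(R(X\otimes Y),\,(c\otimes d)^R\big)
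\end{gather*}
are morphisms in $\cZ(\cC)$. Composites and tensor products of morphisms in a
center are formed in the underlying category. So functoriality, naturality of
$\lax^R$, and \eqref{eq:lax} pass from $R$ to $\cZ(R)$, which is thus a lax
monoidal functor.

\medskip
\noindent\emph{Braiding.} Consider
\begin{equation}
\lambda_{Y,X}\,(\theta_Y\otimes\id)\,\gamma^c_{RY}
=J(c_Y)\,\lambda_{X,Y}\,(\id\otimes\theta_Y),\tag{7}
\end{equation}
with source $JX\otimes IRY$ and target $J(Y\otimes X)$. The $\cD$-component is
$(\varepsilon_Y\otimes\id)\,c_{GRY}=c_Y\,(\id\otimes\varepsilon_Y)$, the
naturality of $c$ with respect to $\varepsilon_Y$. The $\cC$-component is
\begin{equation}\label{eq:braided}
\lax^R_{Y,X}\circ c^R_{RY}=R(c_Y)\circ\lax^R_{X,Y},
\end{equation}
which says that $\cZ(R)$ is braided.
\end{proof}

\subsection{Lax centers and rigid categories}\label{sec:variants}

The \emph{lax center} $\Zlax(\cD)$ is defined like $\cZ(\cD)$, except that
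half-braidings need not be invertible \cite{DPS}. The morphisms $c_Y$ then form
a lax braiding, and \emph{braided} still refers to \eqref{eq:braided}.

\begin{corollary}\label{cor:lax}
Let $G\dashv R$ be a monoidal adjunction such that all $\lproj_{A,X}$ are
invertible. Then the formulas of Theorem~\ref{thm:main} define a braided lax
monoidal functor $\Zlax(\cD)\to\Zlax(\cC)$. An object $(X,c)$ of $\cZ(\cD)$ is
sent into $\cZ(\cC)$ if and only if $\rproj_{X,A}$ is invertible for all
$A\in\cC$.
\end{corollary}

\begin{proof}
Invertibility of $c$ and of $\rproj$ is used only in the first sentence of the
proof of Theorem~\ref{thm:main}. The last claim follows from the formula for
$c^R_A$.
\end{proof}

For the rigid case we quote Kelly's doctrinal adjunction \cite{Kel}: a right
adjoint of a strong monoidal functor has a unique lax monoidal structure making
the adjunction monoidal. The rest is the classical argument with duals, cf.\
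\cite[Proposition~3.2]{FHM}, carried out in $\cE$.

\begin{corollary}[{\cite[Theorem~A]{FLP1}}]
Let $\cC$ be rigid and let $G\colon\cC\to\cD$ be a strong monoidal functor with
a right adjoint $R$. Then the projection formula holds, so $R$ lifts to a
braided lax monoidal functor $\cZ(\cD)\to\cZ(\cC)$.
\end{corollary}

\begin{proof}
Since $G$ is strong, $\varphi_{A,B}$ and $\varphi_0$ make $I$ a strong monoidal
functor, the axioms holding componentwise. So a left dual $A^*$ of $A$ yields a
left dual $I(A^*)$ of $IA$, with evaluation
$\ev\colon I(A^*)\otimes IA\to\one$. Let $Q\colon\cE\to\cD$ be the strict
monoidal functor that takes $\cD$-components. For $E\in\cE$, the square
\[
\xymatrix@C=35pt{
\Hom_\cE(E,\,IA\otimes JX)\ar[r]^-{\sim}\ar[d]_Q
 & \Hom_\cE(I(A^*)\otimes E,\,JX)\ar[d]^Q\\
\Hom_\cD(QE,\,GA\otimes X)\ar[r]^-{\sim}
 & \Hom_\cD(G(A^*)\otimes QE,\,X)
}
\]
commutes, where the rows are the bijections
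$k\mapsto(\ev\otimes\id)(\id\otimes k)$ and
$k\mapsto(Q(\ev)\otimes\id)(\id\otimes k)$. The right map is bijective by
Lemma~\ref{lem:lift}, hence so is the left one. Applying Lemma~\ref{lem:lift}
also to $J(GA\otimes X)$, we see that composition with
\[
(\lproj_{A,X},\id)\colon IA\otimes JX\longrightarrow J(GA\otimes X)
\]
is a bijection on $\Hom_\cE(E,-)$ for every $E$. By Yoneda's lemma this morphism
is invertible, and so is its component $\lproj_{A,X}$. The mirror argument with
right duals treats $\rproj_{X,A}$.
\end{proof}

\subsection{The dual statement}\label{sec:dual}

An adjunction $L\dashv G$ between oplax monoidal functors is \emph{opmonoidal}
if $G^\op\dashv L^\op$ is a monoidal adjunction between $\cC^\op$ and $\cD^\op$.
Read in $\cC$, the projection formula morphisms of the latter are
\[
\lproj^L_{A,X}\colon L(GA\otimes X)\to A\otimes LX,\qquad
\rproj^L_{X,A}\colon L(X\otimes GA)\to LX\otimes A .
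\]

\begin{corollary}[{\cite[Theorem~4.15]{FLP1}}]
If $L\dashv G$ is opmonoidal and these morphisms are invertible, then
\[
(X,c)\mapsto(LX,c^L),\qquad
c^L_A=\lproj^L_{A,X}\circ L(c_{GA})\circ(\rproj^L_{X,A})^{-1},
\]
is a braided oplax monoidal functor $\cZ(\cD)\to\cZ(\cC)$ with the same
structure morphisms as $L$.
\end{corollary}

\begin{proof}
The assignment $(X,c)\mapsto(X,c^{-1})$ identifies $\cZ(\cD)^\op$ with
$\cZ(\cD^\op)$ as monoidal categories, and likewise for $\cC$. Apply
Theorem~\ref{thm:main} to $G^\op\dashv L^\op$. Under these identifications the
induced half-braiding is $c^L$, and \eqref{eq:braided} becomes
$\oplax^L_{Y,X}\circ L(c_Y)=c^L_{LY}\circ\oplax^L_{X,Y}$.
\end{proof}

\end{document}
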